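\documentclass[11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\bb}{\mathbf b}
\newcommand{\uu}{\mathbf u}
\newcommand{\nn}{\mathbf n}
\newcommand{\CC}{\mathcal C}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Generic simplicity of the Dirichlet spectrum\\ in domains with small holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

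\begin{abstract}
Abatangelo, Grossi and Li gave a sufficient condition for a multiple Dirichlet eigenvalue of $\Om\subset\R^N$ to split into simple ones when a small ball $B(P,\e)$ is removed. They asked for which domains a generic ball makes all the eigenvalues simple. We prove that
\begin{itemize}
\item in every smooth bounded planar domain their condition holds for generic $P$, whatever the multiplicity, and one generic disc makes the whole spectrum simple;
\item in every smooth bounded domain of $\R^N$, removing $N-1$ generic balls makes the whole spectrum simple, and the number $N-1$ is optimal;
\item in $\R^3$, one generic ball leaves no multiplicity larger than two, which is again optimal.
\end{itemize}
The main tool is a blow-up in which the holes approach the boundary of $\Om$.
\end{abstract}

\section{Introduction and main results}

This paper concerns the multiplicities of the Dirichlet eigenvalues of a domain from which some balls have been removed.

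Let $\Om\subset\R^N$, $N\ge2$, be bounded, open and connected. Throughout, we assume that some nonempty open piece $\Gamma$ of $\pa\Om$ is smooth, with $\Om$ on one side of it. Smooth domains, polygons and boxes are thus included. Let $\la$ be an eigenvalue of
\[
-\Delta u=\la u\ \text{ in }\Om,\qquad u=0\ \text{ on }\pa\Om,
\]
with eigenspace $E$ and multiplicity $m$. We give $E$ the scalar product of $L^2(\Om)$. If $K\subset\Om$ is a union of small closed balls, then $\Om\setminus K$ has exactly $m$ Dirichlet eigenvalues near $\la$. We call them the \emph{cluster} of $\la$. For $K=\overline{B(P,\e)}$ we write them as $\la_{1,\e}\ge\dots\ge\la_{m,\e}$.

We first recall what is known. By the theorems of Micheletti \cite{Mi} and Uhlenbeck \cite{Uh}, a generic regular deformation of $\Om$ makes the spectrum simple. Dabrowski \cite{Da} showed that a localized deformation suffices. These results use infinitely many parameters, whereas a ball has only $N+1$.

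For small holes, the shift of an eigenvalue is governed by a capacity \cite{Co,AFHL}. Flucher \cite[Theorem 6]{Fl} proved that $\la_{1,\e}$ detaches from the rest of the cluster if some element of $E$ does not vanish at $P$. This settles the case $m=2$; see also \cite{Ng} for conditional splitting results. Counterparts for Neumann and fractional problems are in \cite{FLO,FRS}. They give generic splitting into branches of smaller multiplicity. The rates of all the $m$ branches were found by Abatangelo, L\'ena and Musolino \cite{ALM1,ALM2,ALM3}, and the coefficients for a ball were made explicit by Abatangelo, Grossi and Li \cite{AGL}.

To state their result, consider the elements of $E$ vanishing at $P$ to order at least $k$. Let $E_k(P)$ be the orthogonal complement, in this space, of those vanishing to order at least $k+1$. For $u\in E_k(P)$ let $u^\sharp$ be the Taylor term of degree $k$ at $P$, which is a harmonic polynomial. Put
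\[
G_k(P)[u]=(N-2+2k)\int_{\Sp^{N-1}}(u^\sharp)^2,\qquad \rho_k(\e)=\e^{N-2+2k},
\]
except that $G_0(P)[u]=2\pi u(P)^2$ and $\rho_0(\e)=1/|\log\e|$ when $N=2$.

\begin{teo}[{see \cite[Theorem 1.7]{AGL}}]\label{t:known}
As $\e\to0$, the cluster of $\la$ in $\Om\setminus\overline{B(P,\e)}$ consists of the numbers $\la+(\Lambda+o(1))\rho_k(\e)$, where $k\ge0$ and $\Lambda$ runs over the eigenvalues of $G_k(P)$ on $E_k(P)$. In particular, if every $G_k(P)$ has simple eigenvalues, the cluster is simple for small $\e$.
\end{teo}

For $m\ge3$ the theorem does not say whether any point $P$ satisfies the last hypothesis. In \cite[Section 1.2]{AGL} it is asked whether all the eigenvalues can be made simple by moving the hole slightly. The authors show that the answer is no for the ball of $\R^3$, and they leave open for which domains it is yes. We know of no earlier result giving complete splitting for arbitrary $m$.

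We call a property \emph{generic} if it holds outside a set that is both Lebesgue negligible and meagre.

\subsection{The planar case}

In the plane the hypothesis of Theorem \ref{t:known} is automatic at generic points, and the question has a positive answer for every domain.

Let $\uu=(u_1,\dots,u_m)$ be an orthonormal basis of $E$ and $\pa=\frac12(\pa_1-i\pa_2)$. Let $\xi_k\in\mathbb C^m$ be the component of $\pa^k\uu(P)$ orthogonal to the real and imaginary parts of $\pa^l\uu(P)$, $0\le l<k$. Set
\[
\Lambda_k^\pm=\frac{4\pi k}{(k!)^2}\big(|\xi_k|^2\pm|\xi_k\cdot\xi_k|\big),
\]
where the dot product involves no conjugation.

\begin{teo}\label{t:plane}
Let $N=2$.
\begin{enumerate}
\item[(1)] For every eigenvalue $\la$ there is a real analytic function $F_\la\not\equiv0$ on $\Om$ with the following property. If $F_\la(P)\ne0$, the vanishing orders at $P$, counted with multiplicity, are $0,1,1,2,2,\dots,\lfloor m/2\rfloor$, and every $G_k(P)$ has simple eigenvalues. More precisely, $\la_{1,\e}=\la+(2\pi|\uu(P)|^2+o(1))/|\log\e|$ and, for $k\ge1$ and indices not exceeding $m$,
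\[
\la_{2k,\e}=\la+(\Lambda_k^++o(1))\e^{2k},\qquad
\la_{2k+1,\e}=\la+(\Lambda_k^-+o(1))\e^{2k}.
\]
All these coefficients are positive, and $\Lambda_k^+>\Lambda_k^-$.
\item[(2)] If $F_\la(P)\ne0$ for all $\la$, which is a generic condition, then the whole spectrum of $\Om\setminus\overline{B(P,\e)}$ is simple for all but countably many $\e\in(0,\dist(P,\pa\Om))$.
\item[(3)] For every $\e>0$ outside a countable set, the whole spectrum of $\Om\setminus\overline{B(P,\e)}$ is simple for generic $P\in\Om$ with $\dist(P,\pa\Om)>\e$.
\end{enumerate}
\end{teo}

This applies for instance to the square, whose multiplicities are unbounded.

\subsection{The optimal number of holes}

In higher dimension one hole is not always enough, so it is natural to ask how many are needed. Let $\KK_r\subset\R^{r(N+1)}$ be the open set of configurations $\bb=(P_1,\e_1,\dots,P_r,\e_r)$ for which the balls $\overline{B(P_i,\e_i)}$ are disjoint and contained in $\Om$. Let $K(\bb)$ be their union. The radii need not be small. Our main result is the following.

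\begin{teo}\label{t:main}
Let $N\ge2$.
\begin{enumerate}
\item[(1)] If $r\ge N-1$, then for generic $\bb\in\KK_r$ all the Dirichlet eigenvalues of $\Om\setminus K(\bb)$ are simple.
\item[(2)] If $r\le N-2$ and $\Om$ is a ball, then for every $\bb\in\KK_r$ the domain $\Om\setminus K(\bb)$ has infinitely many multiple eigenvalues.
\end{enumerate}
\end{teo}

By analyticity, it suffices to find for each $\la$ one configuration of small balls that splits its cluster. We put the first ball close to $\Gamma$. The blow-up at the boundary gives a parity under $(x',x_N)\mapsto(-x',x_N)$, and the blow-up at the ball gives a parity under $x\mapsto-x$. Together they force the limit profiles to be all even or all odd in $x_N$. Each further ball is much smaller than the previous one and removes one variable from the profiles. After $N-1$ balls we are left with homogeneous harmonic polynomials in two variables with a given degree and parity. These form a space of dimension one.

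\subsection{One hole in dimension three}

The counterexample of \cite{AGL} is a triple eigenvalue of the ball that leaves behind a double one. No domain of $\R^3$ can do worse, and for low multiplicities the phenomenon requires a spherical boundary.

\begin{teo}\label{t:three}
Let $N=3$.
\begin{enumerate}
\item[(1)] For generic $(P,\e)\in\KK_1$, every eigenvalue of $\Om\setminus\overline{B(P,\e)}$ has multiplicity at most $2$.
\item[(2)] Suppose that $\Gamma$ has a non-umbilic point. If $m\le4$, there is $\eta>0$ such that the cluster of $\la$ is simple for generic $(P,\e)$ with $\e<\eta$. If all the eigenvalues of $\Om$ have multiplicity at most $4$, the whole spectrum is simple for generic $(P,\e)\in\KK_1$.
\end{enumerate}
\end{teo}

Among smooth domains with connected boundary, the assumption on $\Gamma$ in (2) excludes only balls.

\begin{rem}
For $N\ge3$ we do not classify the domains in which a single hole suffices; Theorem \ref{t:three}(2) is only a partial result in that direction. In Theorem \ref{t:main} the radii vary independently, and we make no claim about balls of equal radii. We do not know whether the countable set in Theorem \ref{t:plane}(3) can be nonempty.
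\end{rem}

Section \ref{s:pre} collects preliminaries and gives a short proof of Theorem \ref{t:known} in our setting. Section \ref{s:bdry} studies $E$ near $\Gamma$, and Section \ref{s:gen} passes from one configuration to generic ones. Theorems \ref{t:plane}, \ref{t:main} and \ref{t:three} are proved in Sections \ref{s:plane}, \ref{s:main} and \ref{s:three}. The Appendix contains an identity for power series.

\section{Preliminaries and known facts}\label{s:pre}

We write $B$ for the closed unit ball and $x=(x',x_N)$. The Dirichlet eigenvalues of $D$ are $\la_1(D)\le\la_2(D)\le\cdots$.

\subsection{Capacities}

Let $D$ be open (and bounded if $N=2$), let $K\subset D$ be a finite union of disjoint closed balls, and let $g$ be $C^1$ near $K$. Following \cite{Co,AFHL}, set
\[
\Capa_D(K,g)=\min\Big\{\int_D|\nabla v|^2:\ v=g\text{ on }K\Big\},
\]
where $v$ ranges over the completion of $C_c^\infty(D)$ in the Dirichlet norm. This is a quadratic form in $g$, and it decreases as $D$ increases.

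For $N\ge3$ let $\CC_K=\Capa_{\R^N}(K,\cdot)$. This form is continuous under $C^1$ convergence near $K$ and positive definite on polynomials. Let $h=\sum h_k$ be a harmonic polynomial split into homogeneous parts, and let $V_h$ be the minimizer for $\CC_B(h)$. Separation of variables gives
\begin{equation}\label{e:ball}
\CC_B(h)=\sum_k(N-2+2k)\|h_k\|^2_{L^2(\Sp^{N-1})},\qquad
h-V_h=\sum_kf_kh_k\ \text{ outside }B,
\end{equation}
where $f_k(x)=1-|x|^{2-N-2k}$.

\begin{lemma}\label{l:loc}
Let $N\ge3$, fix $K$, and suppose that $B(P,\rho)\subset D$. As $\e/\rho\to0$, uniformly in $g$ and $D$,
\[
\Capa_D(P+\e K,g)=(1+o(1))\,\e^{N-2}\,\CC_K\big(g(P+\e\,\cdot)\big).
\]
\end{lemma}

\begin{proof}
By scaling, let $P=0$, $\e=1$ and $\rho\to\infty$. The lower bound follows from monotonicity in $D$. The minimizer $v$ for $\CC_K(g)$ is harmonic outside $K$. By the Sobolev inequality, the mean value property and the maximum principle, $|v(x)|\le C\|\nabla v\|_2|x|^{2-N}$ outside a fixed ball. If $\chi$ is a standard cut-off between the radii $\rho/2$ and $\rho$, then $\|\nabla(\chi v)\|_2\le(1+C\rho^{1-N/2})\|\nabla v\|_2$.
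\end{proof}

\subsection{Two lemmas on quadratic forms}

\begin{lemma}\label{l:sand}
Let $R$ be a quadratic form on a Hilbert space with $0\le R(v)\le\theta^2|v|^2$, where $0<\theta\le1$. Then, for all $x$ and $y$,
\[
(1-\theta)R(x)-\theta|y|^2\le R(x+y)\le(1+\theta)R(x)+2\theta|y|^2 .
\]
\end{lemma}

\begin{proof}
Use $2|R(x,y)|\le\theta R(x)+\theta^{-1}R(y)$.
\end{proof}

Let $V=V_1\oplus V_2\oplus\cdots$ be an orthogonal decomposition of a finite dimensional Euclidean space, and let $q$ be a positive definite form on $V$. Its \emph{reduced forms} are
\[
q^a(v)=\min\{q(v+v'):\ v'\in V_1\oplus\dots\oplus V_{a-1}\},\qquad v\in V_a .
\]
The next lemma is a version of the Gram--Schmidt argument of \cite[Section 4]{ALM3}.

\begin{lemma}\label{l:graded}
As $t\to0$, suppose that $\sigma_a(t)>0$ and $\sigma_{a+1}/\sigma_a\to0$, that the linear maps $\Phi_t$ of $V$ tend to the identity, and that the quadratic forms $q_t$ satisfy
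\[
q_t\Big(\Phi_t\sum_a v_a/\sigma_a\Big)\to q\Big(\sum_av_a\Big)\qquad\text{for all }v_a\in V_a .
\]
Then the eigenvalues of $q_t$ are the numbers $(\Lambda+o(1))\sigma_a^2$, where $\Lambda$ runs over the eigenvalues of $q^a$ and $a$ over all indices.
\end{lemma}

\begin{proof}
Since $q$ is positive definite, $q_t(\Phi_tv)=(1+o(1))\,q(\sum\sigma_av_a)$ uniformly in $v=\sum v_a$. Completing squares gives linear maps $L_{ab}$ such that $q(v)=\sum_aq^a(v_a+\sum_{b>a}L_{ab}v_b)$. Hence
\[
q\Big(\sum_a\sigma_av_a\Big)=\sum_a\sigma_a^2\,q^a(w_a),\qquad w_a=v_a+\sum_{b>a}\frac{\sigma_b}{\sigma_a}L_{ab}v_b .
\]
The map $v\mapsto\sum w_a$ tends to the identity, and the min-max principle concludes the proof.
\end{proof}

\subsection{Reduction to the eigenspace}

Reductions of the following kind appear in \cite{Co,ALM3}. We need uniformity in the centers and a relative error for each eigenvalue.

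\begin{prop}\label{p:red}
Fix $r$, and let $K=K(\bb)$ with $\bb\in\KK_r$ and $\max\e_i\to0$. Then, uniformly in the centers, $\la_n(\Om\setminus K)\to\la_n(\Om)$ for every $n$. Moreover the cluster of $\la$ consists of the numbers $\la+(1+o(1))\nu$, where $\nu$ runs over the eigenvalues of the form $\Capa_\Om(K,\cdot)$ on $E$.
\end{prop}

\begin{proof}
Give $H=H^1_0(\Om)$ the Dirichlet scalar product, and let $S=(-\Delta)^{-1}$, a compact positive operator on $H$. Let $\Pi$ be the orthogonal projection onto $H^1_0(\Om\setminus K)^\perp$, so that $\Capa_\Om(K,u)=\|\Pi u\|_H^2$.

There are cut-off functions $0\le\chi\le1$, equal to $1$ near $K$, whose $H^1(\R^N)$ norms tend to $0$ uniformly in the centers. For $\varphi\in C_c^\infty(\Om)$ we have $\|\Pi\varphi\|_H\le\|\chi\varphi\|_H\to0$. So $\Pi\to0$ strongly, and by compactness $R=S^{1/2}\Pi S^{1/2}$ tends to $0$ in norm.

The numbers $1/\la_n(\Om\setminus K)$ are the nonzero eigenvalues of $(1-\Pi)S(1-\Pi)$, and hence of $S^{1/2}(1-\Pi)S^{1/2}=S-R$. This proves the convergence. Now apply Lemma \ref{l:sand} with $\theta=\|R\|^{1/2}$, $x\in E$ and $y\in E^\perp$. The form of $-S+R$ lies between the two block diagonal forms
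\[
\big(-\la^{-1}+(1\pm\theta)R|_E\big)\oplus\big(-S|_{E^\perp}\pm2\theta\big).
\]
By the min-max principle, its eigenvalues near $-\la^{-1}$ are $-\la^{-1}+(1+o(1))\tilde\nu$, where $\tilde\nu$ runs over the eigenvalues of the form $R|_E$ relative to $\|\cdot\|_H$. On $E$ we have $\langle Ru,u\rangle_H=\la^{-1}\Capa_\Om(K,u)$ and $\|u\|_H^2=\la\|u\|_2^2$. Thus $\tilde\nu=\la^{-2}\nu$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:known}]
We apply Proposition \ref{p:red} and Lemma \ref{l:graded}, with the blocks $E_k(P)$, the scales $\sigma_k=\rho_k^{1/2}$ and $\Phi_t$ equal to the identity. It is enough to show that, for $v_k\in E_k(P)$, the capacity of $u=\sum v_k/\sigma_k$ tends to $\sum G_k(P)[v_k]$. For $N\ge3$ this follows from Lemma \ref{l:loc} and \eqref{e:ball}.

For $N=2$, let $g=u(P+\e\,\cdot)$ and let $g_k$ be its Fourier components on $\Sp^1$. Then
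\[
\Capa_{B(P,\rho)}(\overline{B(P,\e)},u)=\int_B|\nabla g|^2+\frac{\|g_0\|^2_{L^2(\Sp^1)}}{\log(\rho/\e)}
+\sum_{k\ge1}k\,\frac{1+(\e/\rho)^{2k}}{1-(\e/\rho)^{2k}}\,\|g_k\|^2_{L^2(\Sp^1)} .
\]
Since $g=|\log\e|^{1/2}v_0(P)+\sum_{k\ge1}v_k^\sharp+o(1)$ in $C^1(B)$, the limit is $\sum G_k(P)[v_k]$ for every fixed $\rho$. We conclude by placing $\Om$ between two discs centered at $P$.
\end{proof}

\subsection{Analytic dependence}

Near a given configuration, $\Om\setminus K(\bb)$ is the image of a fixed domain under diffeomorphisms that are affine in $\bb$. For $\bb\in\KK_r$ and $0<s\le1$, let $\bb_s$ be the configuration with the same centers and with radii $s\e_i$. Then $\Om\setminus K(\bb_s)$ is the image of $\Om\setminus K(\bb)$ under
\[
x\mapsto x-(1-s)\sum_i\chi_i(|x-P_i|)(x-P_i),
\]
where $\chi_i$ is a smooth nonincreasing cut-off equal to $1$ on $[0,\e_i]$ and with slightly larger support. These maps are diffeomorphisms for all $s\in(0,1]$.

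In both cases, pulling back gives an analytic family of forms with a fixed domain and compact resolvent. We use two classical consequences; see \cite{LL} and \cite[Chapter VII, Theorem 3.9 and Remark 4.22]{Ka}.
\begin{enumerate}
\item[(A1)] A symmetric polynomial in a finite group of consecutive eigenvalues of $\Om\setminus K(\bb)$ is real analytic in $\bb$ wherever the group is separated from the rest of the spectrum.
\item[(A2)] The eigenvalues of $\Om\setminus K(\bb_s)$ can be listed, with multiplicity, as functions $\mu_n(s)$ that are real analytic on $(0,1]$.
\end{enumerate}

\section{Eigenfunctions near the boundary}\label{s:bdry}

The elements of $E$ are smooth up to $\Gamma$. If $u\in E$ and $\nabla u=0$ on an open piece of $\Gamma$, then $u=0$. Indeed, its extension by zero solves the equation across that piece, and is therefore analytic there.

\begin{lemma}\label{l:Q}
Every nonempty open subset of $\Gamma$ contains a point $Q$ with the following properties, in coordinates where $Q=0$ and the inner normal is $e_N$.
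\begin{enumerate}
\item[(i)] There is an orthogonal decomposition $E=W_1\oplus\dots\oplus W_p$ into nontrivial subspaces such that the nonzero elements of $W_j$ vanish at $Q$ to order exactly $j$.
\item[(ii)] For $u\in W_j$ let $Lu$ be its Taylor term of degree $j$, and let $A_j=LW_j$. The elements of $A_j$ are harmonic and odd in $x_N$.
\item[(iii)] $\pa_\alpha A_j\subset A_{j-1}$ for $\alpha<N$, where $A_j=\{0\}$ for $j\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Gamma$ let $Z_k(x)=\{u\in E:D^\beta u(x)=0\text{ for }|\beta|\le k\}$, so that $Z_0=E$. The dimensions of these spaces are upper semicontinuous in $x$. Choose $Q$ minimizing $\sum_{k\le m}\dim Z_k$ in the given open set. Then $Z_0,\dots,Z_m$ are smooth bundles over a connected neighborhood of $Q$ in $\Gamma$.

Let $x\mapsto c_x\in E$ be a smooth section of $Z_k$, and let $\dot c\in E$ be its derivative at $x$ in a tangent direction $\tau$. Differentiating the identity $(D^\beta c_x)(x)=0$ gives
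\begin{equation}\label{e:der}
(D^\beta\dot c)(x)=-(\pa_\tau D^\beta c_x)(x),\qquad|\beta|\le k .
\end{equation}
Suppose that $Z_k=Z_{k+1}$ for some $k<m$. Then the right-hand side vanishes, so $\dot c\in Z_k(x)$, and $Z_k(x)$ does not depend on $x$. Its elements have zero gradient on a piece of $\Gamma$, whence $Z_k=\{0\}$. Thus $Z_0\supsetneq Z_1\supsetneq\dots\supsetneq Z_p=\{0\}$ for some $p\le m$. This gives (i) with $W_j=Z_{j-1}(Q)\ominus Z_j(Q)$.

The polynomial $Lu$ is harmonic because $\Delta u=-\la u$. It vanishes on $\{x_N=0\}$ because $u=0$ on $\Gamma$. Reflection gives (ii).

For (iii) with $j\ge2$, use \eqref{e:der} at $Q$ with $k=j-1$, $\tau=e_\alpha$ and $c_Q=u\in W_j$. Then $\dot c\in Z_{j-2}(Q)$, and its Taylor term of degree $j-1$ is $-\pa_\alpha Lu$. The case $j=1$ is clear.
\end{proof}

We fix such a point and such coordinates. For $u\in W_j$, Taylor's formula gives, as $\delta\to0$,
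\begin{equation}\label{e:tay}
u(\delta x)=\delta^j\big(Lu(x)+O(\delta)\big)\qquad\text{in }C^\infty_{\rm loc}(\{x_N>0\}).
\end{equation}

We now perform a second blow-up, at the point $e_N$. For a polynomial $h$, let $[h]_k$ be the homogeneous part of degree $k$ of $y\mapsto h(e_N+y)$. Put $\mathcal A_j=A_{j-2}\oplus A_{j-4}\oplus\cdots$ and
\[
F_{j,k}=\{u\in W_j:\ Lu+b\text{ vanishes to order at least }k\text{ at }e_N\text{ for some }b\in\mathcal A_j\}.
\]
These subspaces decrease from $F_{j,0}=W_j$ to $F_{j,j+1}=\{0\}$. Hence $E$ is the orthogonal sum of the spaces
\[
W_{j,k}=F_{j,k}\ominus F_{j,k+1},\qquad 1\le j\le p,\quad 0\le k\le j .
\]

\begin{prop}\label{p:blow}
Let $M=p+1$, $P_t=t^Me_N$ and $\e_t=t^{M+1}$. There are an injective linear map $T$ from $E$ to harmonic polynomials, and linear maps $\Phi_t$ of $E$ tending to the identity as $t\to0$, with the following properties.
\begin{enumerate}
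\item[(i)] For $u\in W_{j,k}$, the polynomial $Tu$ is homogeneous of degree $k$, and $Tu(y',-y_N)=(-1)^{j-1+k}Tu(y)$.
\item[(ii)] The spaces $TW_{j,k}$ are mutually orthogonal in $L^2(\Sp^{N-1})$.
\item[(iii)] For $u\in W_{j,k}$, we have $t^{-(Mj+k)}(\Phi_tu)(P_t+\e_ty)\to Tu(y)$ in $C^1_{\rm loc}(\R^N)$.
\end{enumerate}
\end{prop}

\begin{proof}
On $W_{j,k}$ choose a linear map $u\mapsto b(u)\in\mathcal A_j$ such that $h_u=Lu+b(u)$ vanishes to order at least $k$ at $e_N$. By an orthogonal projection, we can also arrange that $Tu:=[h_u]_k$ is orthogonal in $L^2(\Sp^{N-1})$ to
\begin{equation}\label{e:lower}
\{[b]_k:\ b\in\mathcal A_j\text{ vanishes to order at least }k\text{ at }e_N\}.
\end{equation}
If $Tu=0$, then $u\in F_{j,k+1}$ and so $u=0$.

The homogeneous parts of $h_u$ are odd in $x_N$, and their degrees have the parity of $j$. Hence $h_u(-x',x_N)=(-1)^{j-1}h_u(x)$, and $Tu$ inherits this symmetry. Since $Tu(-y)=(-1)^kTu(y)$, we obtain (i).

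Consider $TW_{j,k}$ and $TW_{j',k'}$. If $k\ne k'$, they are orthogonal because their degrees differ. If $k=k'$ and $j-j'$ is odd, they have opposite parities in $y_N$. If $k=k'$ and $j-j'$ is even and positive, then $TW_{j',k}$ lies in the space \eqref{e:lower}. This proves (ii), and also that $T$ is injective on $E$.

Finally, write $b(u)=\sum_{j'<j}Lw_{j'}$ with $w_{j'}\in W_{j'}$. Let $\delta=t^M$ and $\Phi_tu=u+\sum_{j'<j}\delta^{j-j'}w_{j'}$. By \eqref{e:tay}, $(\Phi_tu)(\delta x)=\delta^j(h_u(x)+O(\delta))$. Setting $x=e_N+ty$ gives (iii), because $\delta\le t^{k+1}$.
\end{proof}

\section{From one configuration to generic configurations}\label{s:gen}

Following analytic eigenbranches while a hole shrinks is an idea used by Hillairet and Judge \cite{HJ} for slits. In our case monotonicity makes it elementary.

Fix $r,d\ge1$. By Proposition \ref{p:red} there is $\eta_\la>0$ such that the cluster $\nu_1,\dots,\nu_m$ of $\la$ is separated from the rest of the spectrum on $\KK_r^\la=\{\bb\in\KK_r:\max\e_i<\eta_\la\}$. By (A1), the function
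\[
D_\la(\bb)=\prod_{\substack{I\subset\{1,\dots,m\}\\|I|=d+1}}\ \sum_{i,l\in I}(\nu_i-\nu_l)^2
\]
is real analytic on $\KK_r^\la$. It vanishes exactly when the cluster contains an eigenvalue of multiplicity larger than $d$. Let $\mathcal Z$ be the set of all $\bb\in\KK_r$ for which $\Om\setminus K(\bb)$ has an eigenvalue of multiplicity larger than $d$.

\begin{prop}\label{p:gen}
\begin{enumerate}
\item[(i)] If $D_\la\not\equiv0$, then $D_\la\ne0$ generically on $\KK_r^\la$.
\item[(ii)] Let $\bb\in\KK_r$, and suppose that for every $\la$ we have $D_\la(\bb_s)\ne0$ along some sequence $s\to0$. Then $\bb_s\in\mathcal Z$ for at most countably many $s\in(0,1]$.
\item[(iii)] If $D_\la\not\equiv0$ for every $\la$, then $\mathcal Z$ is negligible and meagre.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The set $\KK_r^\la$ is connected. Indeed, radii can be shrunk at will, and the $r$-tuples of distinct points of $\Om$ form a path connected set because $N\ge2$. The claim follows by analyticity.

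(ii) Each branch $\mu_n$ of (A2) agrees, on a one-sided neighborhood of any point, with one of the ordered eigenvalues. So it is nondecreasing in $s$. In particular it stays bounded as $s\to0$. By Proposition \ref{p:red} it tends to an eigenvalue $\la$ of $\Om$ and eventually lies in its cluster. If $d+1$ branches were identical, we would get $D_\la(\bb_s)=0$ for all small $s$, against the assumption. Hence any $d+1$ branches meet only on a discrete set.

(iii) By (i), for almost every $\bb$ we have $D_\la(\bb_{1/l})\ne0$ for all $\la$ and all integers $l$ with $\bb_{1/l}\in\KK_r^\la$. So (ii) applies to almost every $\bb$. By Fubini's theorem, in polar coordinates for the vector of radii, $\mathcal Z$ is negligible. It is the union of the relatively closed sets $\{\la_n=\la_{n+d}\}$, which are therefore nowhere dense.
\end{proof}

\section{The planar case}\label{s:plane}

\begin{proof}[Proof of Theorem \ref{t:plane}]
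We write $z=x_1+ix_2$ in the coordinates of Lemma \ref{l:Q}, and identify $E$ with $\R^m$ through the basis $\uu$.

\emph{Step 1: definition of $F_\la$.} Consider the real row vectors
\begin{equation}\label{e:rows}
\uu,\ \re\pa\uu,\ \im\pa\uu,\ \re\pa^2\uu,\ \im\pa^2\uu,\ \dots
\end{equation}
evaluated at $P$. For $1\le k\le m/2$, let $M_k$ be the $2k\times m$ matrix formed by the first $2k-1$ of these rows followed by the complex row $\pa^k\uu$. Put $F_k=\det(M_kM_k^T)$. Let $F_0$ be the determinant of the first $m$ rows in \eqref{e:rows} if $m$ is odd, and $F_0=1$ if $m$ is even. We set $F_\la=\prod_kF_k$.

By row operations, $F_k$ is the product of $\xi_k\cdot\xi_k$ and the Gram determinant of the first $2k-1$ rows. The leading term of an eigenfunction is harmonic, so $u$ vanishes to order at least $k\ge1$ at $P$ exactly when it is orthogonal to those rows. In that case its Taylor term of degree $k$ is $2\re(\pa^ku(P)z^k)/k!$. Therefore $E_k(P)$ is spanned by $\re\xi_k$ and $\im\xi_k$, and
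\[
G_k(P)[u]=\frac{8\pi k}{(k!)^2}\,|\xi_k\cdot u|^2 .
\]
The nonzero eigenvalues of this form are those of the Gram matrix of $\re\xi_k,\im\xi_k$, multiplied by $8\pi k/(k!)^2$. So they are the nonzero numbers among $\Lambda_k^\pm$.

Suppose that $F_\la(P)\ne0$. Then $\dim E_0(P)=1$, $\dim E_k(P)=2$ for $3\le2k+1\le m$, and $\dim E_k(P)=1$ if $2k=m$. Moreover $\xi_k\cdot\xi_k\ne0$. By Theorem \ref{t:known}, part (1) follows once we show that $F_\la\not\equiv0$.

\emph{Step 2: a model determinant.} Form the same rows for the functions $\im z,\dots,\im z^n$ at the point $i$. A vector of $\R^n$ corresponds to a real polynomial $f$ of degree at most $n$ with $f(0)=0$. It is annihilated by the first $2k-1$ rows exactly when
\[
\im f(i)=0,\qquad f'(i)=\dots=f^{(k-1)}(i)=0 .
\]
For $n=2k$, the last conditions give $f'=(1+z^2)^{k-1}(\alpha+\beta z)$ with $\alpha,\beta$ real. Then $\im f(i)=\alpha\int_0^1(1-t^2)^{k-1}dt$, which forces $\alpha=0$. So the kernel is the line given by $f'=\beta z(1+z^2)^{k-1}$, and on this line $f^{(k)}(i)\ne0$ unless $\beta=0$. Hence the $2k\times2k$ model of $M_k$ has determinant $d_k\ne0$. For $n=2k-1$ the same computation, with $\beta=0$, shows that the first $n$ rows are independent.

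\emph{Step 3: approaching the boundary.} In the plane $A_j$ is spanned by $\im z^j$. Thus $p=m$, and we may choose $u_j\in W_j$, with $Lu_j=c_j\im z^j$ and $c_j\ne0$. Let $P=i\delta$, and multiply every row of order $l$ by $\delta^l$. By \eqref{e:tay}, the $j$-th column becomes $\delta^j$ times a column converging to $c_j$ times the $j$-th model column.

By the Cauchy--Binet formula, $F_k$ is the sum of the squares of the maximal minors of $M_k$. The minor on the first $2k$ columns carries a strictly smaller power of $\delta$ than all the others. Hence, for some integer $\gamma_k$,
\[
F_k(i\delta)=\delta^{\gamma_k}\big((c_1\cdots c_{2k}\,d_k)^2+O(\delta)\big)\ne0
\]
for small $\delta$. Likewise $F_0(i\delta)\ne0$. This proves (1).

\emph{Step 4: the whole spectrum.} Part (2) follows from (1) and Proposition \ref{p:gen}(ii), with $r=d=1$.

For (3), take a countable dense set of points as in (2), and discard the countably many radii that are exceptional for one of them. For every other $\e$, the spectrum is simple for a dense set of centers. Suppose that $\la_n=\la_{n+1}$ at a center $P_0$, and consider the group of all eigenvalues equal to $\la_n$ at $P_0$. By (A1) its discriminant is analytic in $P$ near $P_0$, and by density it is not identically zero. So the closed set $\{P:\la_n=\la_{n+1}\}$ is negligible and nowhere dense, for every $n$.
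\end{proof}

\section{Splitting with $N-1$ holes}\label{s:main}

In this section $N\ge3$, unless stated otherwise.

\begin{defi}
Let $2\le n\le N$. A \emph{system in $n$ variables} is a finite dimensional Euclidean space $V$, with an orthogonal decomposition $V=V_1\oplus V_2\oplus\cdots$ and an injective linear map $T$ from $V$ to harmonic polynomials, such that:
\begin{itemize}
\item the spaces $TV_a$ are mutually orthogonal in $L^2(\Sp^{N-1})$;
\item the elements of $TV_a$ are homogeneous of one degree $k_a$, depend only on the last $n$ variables, and are all even or all odd in $x_N$.
\end{itemize}
A finite union $K$ of disjoint closed balls \emph{separates} the system if each reduced form of $v\mapsto\CC_K(Tv)$ has simple eigenvalues.
\end{defi}

By Proposition \ref{p:blow}, $(E,T)$ is a system in $N$ variables. Its blocks are the nontrivial spaces $W_{j,k}$, which we order by increasing $Mj+k$. These exponents are distinct because $0\le k<M$.

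\begin{lemma}\label{l:shift}
Fix $K$. As $t\to0$, the cluster of $\la$ in $\Om\setminus(P_t+\e_tK)$ consists of the numbers
\[
\la+(\Lambda+o(1))\,\e_t^{N-2}\,t^{2(Mj+k)},
\]
where $\Lambda>0$ runs over the eigenvalues of the reduced form of $\CC_K\circ T$ on $W_{j,k}$.
\end{lemma}

\begin{proof}
For small $t$ we have $B(P_t,t^M)\subset\Om$, and $\e_t/t^M\to0$. By Lemma \ref{l:loc} and Proposition \ref{p:blow}(iii), we can apply Lemma \ref{l:graded} with
\[
q_t=\Capa_\Om(P_t+\e_tK,\cdot),\qquad q=\CC_K\circ T,\qquad \sigma_{j,k}=\e_t^{(N-2)/2}t^{Mj+k}.
\]
Proposition \ref{p:red} concludes the proof.
\end{proof}

The following induction is modeled on Federer's dimension reduction: the blow-up of a homogeneous function away from the origin is independent of one variable.

\begin{prop}\label{p:sep}
Given finitely many systems in $n$ variables, there is a union of $n-1$ disjoint closed balls that separates all of them.
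\end{prop}

\begin{proof}
Homogeneous harmonic polynomials in $x_{N-1},x_N$ of a given degree and a given parity in $x_N$ form a space of dimension at most one. So for $n=2$ every block has dimension at most one, and any ball works. Let $n\ge3$, assume the result for $n-1$, and put $e=e_{N-n+1}$.

\emph{Step 1: systems in $n-1$ variables.} Let $(V,T)$ be one of the given systems, let $V_a$ be a block, and put $k=k_a$. Let $X\subset V_a$ be an eigenspace of the form $\CC_B\circ T$ on $V_a$, with eigenvalue $\Lambda$. Decompose $X=\bigoplus_iX_i$ orthogonally according to the vanishing order $i$ of $Tv$ at $2e$, as we did for $E_k(P)$. For $v\in X_i$ let $h_i$ be the Taylor term of degree $i$ of $h=Tv$ at $2e$, and set $T'v=f_k(2e)h_i$. Note that $f_k(2e)>0$.

The polynomial $h_i$ is harmonic, depends only on the last $n$ variables, and has the same parity in $x_N$ as $h$. Euler's identity reads
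\[
(2e+y)\cdot\nabla h(2e+y)=k\,h(2e+y),
\]
and its terms of degree $i-1$ give $\pa_eh_i=0$. So $(X,T')$, with the blocks ordered by increasing $i$, is a system in $n-1$ variables.

There are finitely many such systems. Let $K'$ be a union of $n-2$ balls separating all of them. We claim that
\[
K_t=B\cup(2e+tK')
\]
separates the given systems for small $t>0$.

\emph{Step 2: the effect of the small balls.} The minimizer $V_h$ for $\CC_B(h)$ is orthogonal, in the Dirichlet scalar product, to all functions vanishing on $B$. Therefore
\[
\CC_{K_t}(Tv)=\CC_B(Tv)+R_t(v),\qquad R_t(v)=\Capa_{\R^N\setminus B}\big(2e+tK',\,Tv-V_{Tv}\big).
\]
By Lemma \ref{l:loc}, $0\le R_t(v)\le\theta^2|v|^2$ on $V$ with $\theta=\theta(t)\to0$.

For $v\in X_i$, formula \eqref{e:ball} gives $Tv-V_{Tv}=f_kTv$ outside $B$, and $t^{-i}(f_kTv)(2e+ty)\to T'v(y)$ in $C^1_{\rm loc}$. By Lemmas \ref{l:loc} and \ref{l:graded}, the eigenvalues of $R_t|_X$ are
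\begin{equation}\label{e:small}
(\Lambda'+o(1))\,t^{N-2+2i},
\end{equation}
where $\Lambda'>0$ runs over the eigenvalues of the reduced form of $\CC_{K'}\circ T'$ on $X_i$. By the choice of $K'$, the pairs $(i,\Lambda')$ are all distinct.

\emph{Step 3: conclusion.} Let $q_t^a$ be the reduced form of $\CC_{K_t}\circ T$ on $V_a$. Take $x\in X$, $y\in V_a\ominus X$ and $v'\in V_1\oplus\dots\oplus V_{a-1}$. These vectors are mutually orthogonal, both in $V$ and, by \eqref{e:ball}, for the form $\CC_B\circ T$. Lemma \ref{l:sand}, applied to $x$ and $y+v'$, gives
\[
\CC_{K_t}(T(x+y+v'))\ge\Lambda|x|^2+(1-\theta)R_t(x)+\CC_B(Ty)-\theta|y|^2+\big(\CC_B(Tv')-\theta|v'|^2\big).
\]
The last bracket is nonnegative for small $t$. Taking $v'=0$ for the upper bound, we find that $q_t^a(x+y)$ lies between the two block diagonal forms
\[
\Lambda|x|^2+(1\pm\theta)R_t(x)+\CC_B(Ty)\pm2\theta|y|^2 .
\]
The number $\Lambda$ is not an eigenvalue of $\CC_B\circ T$ on $V_a\ominus X$. By the min-max principle, the eigenvalues of $q^a_t$ that tend to $\Lambda$ are $\Lambda+(1+o(1))\nu$, with $\nu$ running over \eqref{e:small}. They are distinct for small $t$. Every eigenvalue of $q_t^a$ tends to one of the finitely many numbers $\Lambda$, so the claim is proved.
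\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) Fix $\la$ and let $d=1$. If $N\ge3$, Proposition \ref{p:sep} provides a union $K$ of $N-1$ balls separating $(E,T)$. By Lemma \ref{l:shift}, the cluster of $\la$ in $\Om\setminus(P_t+\e_tK)$ is simple for small $t$. If $N=2$, Theorem \ref{t:plane}(1) provides arbitrarily small discs with a simple cluster.

If $r>N-1$, we add further balls so small that the cluster stays simple. This is possible by Proposition \ref{p:red}, applied to the perforated domain. Thus $D_\la\not\equiv0$ on $\KK_r^\la$ for every $\la$, and Proposition \ref{p:gen}(iii) applies.

(2) The argument is the symmetry observed in \cite{AGL} for $N=3$. Let $\Om$ be centered at the origin. The centers $P_i$ lie in a linear subspace of dimension $N-2$, so $\Om\setminus K(\bb)$ is invariant under the rotations of the orthogonal plane. A real eigenspace of dimension one consists of invariant functions. The orthogonal complement of the invariant functions in $L^2$ is infinite dimensional, so infinitely many eigenvalues are multiple.
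\end{proof}

\section{One hole in dimension three}\label{s:three}

Here $N=3$.

\begin{lemma}\label{l:two}
$\dim W_{j,k}\le2$ for all $j$ and $k$.
\end{lemma}

\begin{proof}
Let $s=\pa_1^2+\pa_2^2$. Power series in $s$ act on polynomials in $x'$ as finite sums. A harmonic polynomial $h$ that is odd in $x_3$ is determined by its \emph{datum} $a=\pa_3h(\cdot,0)$, and
\[
h(\cdot,1)=\mathsf S(s)a,\qquad\pa_3h(\cdot,1)=\mathsf C(s)a,\qquad
\mathsf S(s)=\frac{\sin\sqrt s}{\sqrt s},\quad \mathsf C(s)=\cos\sqrt s .
\]
So $h$ vanishes to order at least $k$ at $e_3$ if and only if $\mathsf Sa$ and $\mathsf Ca$ vanish at $x'=0$ to orders at least $k$ and $k-1$, respectively.

Let $0\ne u\in W_j$. The datum $a$ of $Lu$ is homogeneous of degree $j-1$. Let $\ell$ be the largest integer with $s^\ell a\ne0$. We claim that
\begin{equation}\label{e:claim}
u\in F_{j,k}\iff k\le j-1-\ell .
\end{equation}
We use the polynomials $p_\ell,q_\ell$ of Lemma \ref{l:lambert}. The operators $p_\ell(s)$ and $q_\ell(s)$ lower the vanishing order at $0$ by at most $\ell+1$ and $\ell$, respectively.

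First let $\tilde a=p_\ell(0)^{-1}p_\ell(s)\mathsf C(s)^{-1}a$. This has the form $a+c_1sa+c_2s^2a+\cdots$. By Lemma \ref{l:Q}(iii), it is the datum of $Lu+b$ for some $b\in\mathcal A_j$. Since $s^{\ell+1}a=0$, Lemma \ref{l:lambert} gives
\[
p_\ell(0)\,\mathsf S\tilde a=q_\ell(s)a,\qquad p_\ell(0)\,\mathsf C\tilde a=p_\ell(s)a .
\]
These vanish to orders at least $j-1-\ell$ and $j-2-\ell$. Hence $u\in F_{j,j-1-\ell}$.

Conversely, suppose that $Lu+b$, with $b\in\mathcal A_j$ and datum $\tilde a$, vanishes to order at least $j-\ell$ at $e_3$. Then $p_{\ell-1}\mathsf S\tilde a-q_{\ell-1}\mathsf C\tilde a$ vanishes at $0$ to order at least $j-2\ell$. By Lemma \ref{l:lambert}, however, the top degree part of this polynomial is a nonzero multiple of $s^\ell a$, which has degree $j-1-2\ell$. This contradiction proves \eqref{e:claim}.

Thus $F_{j,k}=\{u\in W_j:s^{j-k}a=0\}$ for $0\le k\le j$, and in particular $W_{j,j}=\{0\}$. For $k<j$, the map $u\mapsto s^{j-k-1}a$ is injective on $W_{j,k}$. Its values are harmonic polynomials in two variables, homogeneous of one fixed degree, and these form a space of dimension at most two.
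\end{proof}

\begin{proof}[Proof of Theorem \ref{t:three}]
(1) Apply Lemma \ref{l:shift} with $K=B$. Different blocks give shifts of different orders, so by Lemma \ref{l:two} the multiplicities in the cluster are at most $2$ for small $t$. Proposition \ref{p:gen}(iii), with $r=1$ and $d=2$, gives the claim.

(2) By Proposition \ref{p:gen} with $r=d=1$, it suffices to find arbitrarily small balls for which the cluster of $\la$ is simple. Choose $Q$ in Lemma \ref{l:Q} non-umbilic. Let $e_1,e_2$ be its principal directions, with curvatures $\kappa_1\ne\kappa_2$.

We have $\dim W_1=1$ and $\dim W_2\le2$. If $\dim W_2=1$, the data of $A_2$ are the multiples of one linear form. By Lemma \ref{l:Q}(iii) the data of $A_3$ are then multiples of its square, so $\dim W_3\le1$. Since $m\le4$, either all the $W_j$ have dimension one or $\dim W_2=2$. In the first case Lemma \ref{l:shift} with $K=B$ concludes the proof. So assume that $\dim W_2=2$.

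Let $\uu$ be an orthonormal basis of $E$, let $\nn=\uu/|\uu|$, and let $\delta$ be the distance from $\Gamma$. On $\Gamma$ the equation gives $\pa_\delta^2\uu=(\kappa_1+\kappa_2)\pa_\delta\uu$, and $\pa_\delta\uu(Q)\ne0$. Hence near $Q$ the map $\nn$ is smooth up to $\Gamma$, and $\pa_\delta\nn=0$ on $\Gamma$. At $P=\delta e_3$ we obtain
\[
\pa_\alpha\nn(P)=\frac{\pa_\alpha\nn(Q)}{1-\delta\kappa_\alpha}+O(\delta^2)\quad(\alpha=1,2),\qquad\pa_3\nn(P)=O(\delta).
\]
The vectors $\pa_1\nn(Q)$ and $\pa_2\nn(Q)$ are independent because $\dim W_2=2$. Let $\gamma$ be their Gram matrix.

Consider the Gram matrix of $\pa_1\nn(P),\pa_2\nn(P),\pa_3\nn(P)$. One of its eigenvalues is $O(\delta^2)$. The other two agree, up to $O(\delta^2)$, with the eigenvalues of
\[
\Big(\frac{\gamma_{\alpha\beta}}{(1-\delta\kappa_\alpha)(1-\delta\kappa_\beta)}\Big)_{\alpha,\beta=1,2}.
\]
If $\gamma$ is not scalar, these are distinct for small $\delta$. If $\gamma=cI$, they differ by $2c|\kappa_1-\kappa_2|\delta+O(\delta^2)$. In both cases the $3\times3$ matrix has simple eigenvalues and rank at least $2$.

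If $u=\mathbf c\cdot\uu$ vanishes at $P$, then $|\nabla u(P)|^2=|\uu(P)|^2\sum_\alpha(\mathbf c\cdot\pa_\alpha\nn(P))^2$. So the eigenvalues of $G_1(P)$ are, up to a common factor, the nonzero eigenvalues of the $3\times3$ matrix. Thus $\dim E_0(P)=1$, $\dim E_1(P)\ge2$, and $G_1(P)$ has simple eigenvalues. At most one dimension is left for the higher orders. By Theorem \ref{t:known}, the cluster is simple for small $\e$.
\end{proof}

\section{Appendix}

The following polynomials give the convergents of Lambert's continued fraction for the tangent.

\begin{lemma}\label{l:lambert}
For every $\ell\ge-1$ there are polynomials $p_\ell,q_\ell$ with $\deg p_\ell\le(\ell+1)/2$, $\deg q_\ell\le\ell/2$ and $p_\ell(0)\ne0$ such that
\[
p_\ell(s)\mathsf S(s)-q_\ell(s)\mathsf C(s)=\frac{s^{\ell+1}}{(2\ell+3)!!}+O(s^{\ell+2}).
\]
\end{lemma}

\begin{proof}
Let
\[
\phi_\ell(s)=\sum_{n\ge0}\frac{(-1)^ns^{\ell+1+n}}{2^n\,n!\,(2\ell+2n+3)!!}.
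\]
Comparing coefficients gives $\phi_{-1}=\mathsf S$, $\phi_0=\mathsf S-\mathsf C$ and $\phi_{\ell+1}=(2\ell+3)\phi_\ell-s\phi_{\ell-1}$. Define $p_\ell$ and $q_\ell$ by the same recursion, starting from $p_{-1}=p_0=q_0=1$ and $q_{-1}=0$. Then $p_\ell\mathsf S-q_\ell\mathsf C=\phi_\ell$. The degree bounds and the identity $p_\ell(0)=(2\ell+1)!!$ follow by induction.
\end{proof}

\end{document}
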